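# LATTICE PHENOMENOLOGY WITH IMPROVED ACTIONS AND EXACT POSITIVITY

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

A lattice action for QCD is constructed which is improved through $O(a^2)$ and is exactly reflection positive. It has all the symmetries of Wilson's action, and contains auxiliary fields with masses of the order of the cutoff. Each on-shell operator of dimension five or six has its own adjustable coefficient, and all of them can be set to zero at tree level. A simpler action, free of $O(a)$ errors after one tuning, is shown to have a positive transfer matrix. With either action the decay constants of heavy mesons obey two-sided bounds which are exact at non-zero lattice spacing. No simulations are reported.

## 1 Introduction

In this paper I will show that two of the systematic errors in lattice calculations of hadronic matrix elements can be brought under control together. Both were prominent in Sachrajda's 1993 review [1], which arrived at $f_B=180\pm40$ MeV and $f_D=200\pm30$ MeV. The first is the discretisation error, which was then being reduced from $O(a)$ to $O(\alpha_sa)$ with the Sheikholeslami-Wohlert ($SW$) action [2]. The second is contamination by excited states, a particular concern for $f_B^{\rm stat}$. The averages are now $f_B=190.0(1.3)$ MeV and $f_D=212.0(0.7)$ MeV [3], but the standard remedy for the first error still removes the property which allows the second to be bounded.

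All such calculations evaluate expectation values
$$\langle O\rangle=\frac1Z\int[d\,{\rm fields}]\;e^{-S}\,O ,\tag{1}$$
and I will need two terms to describe the action $S$. It is *improved* through $O(a^n)$ if the corrections up to that order in Symanzik's effective action vanish on shell [4, 5]. It is *reflection positive* if the product of any observable in one half of the lattice with its mirror image has a non-negative expectation value [6]. The mirror may lie between two time slices (link positivity) or on a slice (site positivity). Either property gives a Hilbert space and a self-adjoint transfer matrix. When both hold, as they do for Wilson's action [7], the transfer matrix is also positive.

Improvement normally introduces couplings across two or more time steps. The Lüscher-Weisz gluon action then has complex energies [8], as do the D234 quark actions [9], which are again under study [10]. For the $SW$ action, whose coefficient can be tuned non-perturbatively [11], no positive transfer matrix is known. This has become a practical obstacle. Recent methods turn Euclidean data into rigorous bounds [12, 13], and their authors point out that the bounds cease to be exact for the improved actions in common use.

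There are partial ways around the difficulty. Twisted-mass quarks have a positive transfer matrix [14] and no $O(a)$ errors at maximal twist [15], but they break parity and flavour symmetry. Unimproved staggered quarks come with extra tastes. Both retain $O(a^2)$ errors at tree level. The transfer matrix of ref.[16] uses a clover term which treats time differently from space. In the pure gauge theory, the free parameter of ref.[5] can formally be used to eliminate the rectangles, leaving a site-positive action. I know of no earlier action for QCD which is both reflection positive and improved through $O(a^2)$, even at tree level.

I will construct such an action, $S_{II}$, and also a simpler one, $S_I$, which is improved through $O(a)$. They are compared with existing actions in table 1.

| Action | Leading error | Positivity | Parity and flavour |
|---|---|---|---|
| Wilson | $a$ | link and site | exact |
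| $SW$, $c_{SW}$ tuned | $a^2$ | none known | exact |
| Maximally twisted mass | $a^2$ | link and site | broken |
| Lüscher-Weisz and D234, $c_{SW}$ tuned | $\alpha_sa^2$ | violated | exact |
| $S_I$, one parameter tuned | $a^2$ | link and site | exact |
| $S_{II}$, one parameter tuned | $\alpha_sa^2$ | link | exact |
| $S_{II}$, all parameters tuned | $a^3$ | link | exact |

Table 1: Discretisation errors (up to logarithms) and exact properties of some lattice actions.

Positivity is proved below for every value of the gauge coupling. The absence of doublers and the classical expansions are derived explicitly. Beyond tree level I take Symanzik's effective theory for granted, as is done for all the entries in the table. I will not obtain a new numerical value for any decay constant.

## 2 A Criterion for Positivity

The gauge group is $SU(N)$, and $a=1$ except in expansions. The lattice has even extents $L_\mu\ge4$, and all Grassmann fields are antiperiodic. Let $T_\mu\phi(x)=U_\mu(x)\phi(x+\hat\mu)$ and $P_\mu^\pm=(1\pm\gamma_\mu)/2$, with Hermitian $\gamma$-matrices. The basic object is the hopping operator
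$$H_\mu=P_\mu^-T_\mu+P_\mu^+T_\mu^{-1}.\tag{2}$$
It is unitary, and $H_\mu^{-1}=\gamma_5H_\mu\gamma_5$. For smooth fields $T_\mu=e^{aD_\mu}$, so that $H_\mu=e^{-a\gamma_\mu D_\mu}$ (no sum). Define $\nabla_\mu=(T_\mu-T_\mu^{-1})/2$, $X_\mu=2-T_\mu-T_\mu^{-1}$ and $W=\frac12\sum_\mu X_\mu$. Then
$$\sum_\mu(1-H_\mu)=\gamma\cdot\nabla+W,\qquad\sum_\mu(H_\mu^{-1}-1)=\gamma\cdot\nabla-W\tag{3}$$
are the Wilson operators with the two signs of the Wilson term.

I also place at each site matrices $G_{\mu\nu}(x)=G_{\nu\mu}(x)^{-1}\in SU(N)$, $\mu\ne\nu$. They are integrated with the Haar measure, and change by conjugation under gauge transformations. Inserting $G=G_{\mu\nu}$ at the four corners of a plaquette gives
$$Q_{\mu\nu}(x)=G(x)U_\mu(x)\,G(x+\hat\mu)U_\nu(x+\hat\mu)\,G(x+\hat\mu+\hat\nu)U_\mu^\dagger(x+\hat\nu)\,G(x+\hat\nu)U_\nu^\dagger(x).\tag{4}$$

Let $\theta(x_0,\vec x)=(1-x_0,\vec x)$, and let $\Lambda_+$ consist of the slices $1\le x_0\le L_0/2$. The reflection $\Theta$ is antilinear and reverses the order of Grassmann variables. For any Dirac field $\phi$ and any function $f$,
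$$\Theta\phi(x)=\bar\phi(\theta x)\gamma_0,\qquad\Theta\bar\phi(x)=\gamma_0\phi(\theta x),\qquad\Theta f(U,G)=f(U^\theta,G^\theta)^*.\tag{5}$$
Here $U^\theta$ is the mirror image of the link field, $G^\theta_{jk}(x)=G_{jk}(\theta x)$ and $G^\theta_{k0}(x)=G_{k0}(\theta x)^{-1}$.

Consider any number of Dirac fields, with an action of the form
$$S=-b\sum_{x,\,\mu<\nu}{\rm Re\,tr}\,Q_{\mu\nu}(x)-\sum_{\phi,\mu}\left(c_{\phi\mu}\,\bar\phi H_\mu\phi-c'_{\phi\mu}\,\bar\phi H_\mu^{-1}\phi\right)+\sum_x\mathcal V(x),\tag{6}$$
where sums over sites are implicit in the bilinears. The potential $\mathcal V(x)$ is an even, gauge-invariant polynomial in the fields at the site $x$, with $\Theta\mathcal V(x)=\mathcal V(\theta x)$.

*If $b$, $c_{\phi\mu}$ and $c'_{\phi\mu}$ are non-negative, then*
$$\int[d\,{\rm fields}]\;e^{-S}\,O\,\Theta O\;\ge\;0\tag{7}$$
*for every gauge-invariant $O$ supported in $\Lambda_+$, whatever the sign or size of $\mathcal V$.*

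The proof follows Osterwalder and Seiler [6], the only new element being the corner matrices. Gauge transformations outside $\Lambda_+$ set to 1 all links which cross the two reflection planes. I will show that then
$$-S=A+\Theta A+\sum_iK_i\,\Theta K_i ,\tag{8}$$
where $A$ and the $K_i$ depend only on fields in $\Lambda_+$, $A$ is even, and each $K_i$ is even or odd. The terms which do not cross a plane are exchanged in pairs by $\Theta$, and give $A+\Theta A$.

For a plaquette crossing the plane $x_0=1/2$, let $y$ and $y+\hat k$ be its corners in $\Lambda_+$, and put
$$\tilde U=G_{k0}(y)^{-1}\,U_k(y)\,G_{k0}(y+\hat k)^{-1}.$$
The lower half of eq.(4) is $\tilde U^\theta$ and the upper half is $\tilde U^\dagger$. Hence
$$2\,{\rm Re\,tr}\,Q_{k0}=\sum_{i,j}\left(\tilde U_{ij}\,\Theta\tilde U_{ij}+\tilde U_{ij}^*\,\Theta\tilde U_{ij}^*\right).\tag{9}$$

For the quarks choose $\gamma_0$ diagonal, and let $\sum_\pm$ run over the components with $\gamma_0=\pm1$. By eq.(5), the crossing parts of $\bar\phi H_0\phi$ and $-\bar\phi H_0^{-1}\phi$ are respectively
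$$\sum\nolimits_-\phi\,\Theta\phi+\sum\nolimits_+\bar\phi\,\Theta\bar\phi\qquad{\rm and}\qquad\sum\nolimits_+\phi\,\Theta\phi+\sum\nolimits_-\bar\phi\,\Theta\bar\phi ,\tag{10}$$
with $\phi$ and $\bar\phi$ on the slice $x_0=1$. At the second plane the two sides are interchanged. This leaves the form of eq.(9) intact and reverses the sign of the quark terms. The antiperiodic boundary condition, imposed on these links, restores that sign. This proves eq.(8).

Since $K'\Theta K'$ is even, $(K\Theta K)(K'\Theta K')=KK'\,\Theta(KK')$. Expanding the exponential therefore turns the integrand of eq.(7) into a sum of terms $Y\Theta Y$. The integral of each factorises into $|\int_{\Lambda_+}Y|^2$, which completes the proof.

In particular $Z\ge0$, and $Z\ne0$ is understood whenever expectation values are taken. For an action with hypercubic symmetry, eq.(7) holds for every link plane in all four directions.

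## 3 The Quark Action

The freedom in $\mathcal V$ suggests that the improvement terms should be produced by mixing with heavy fields on a single site. I give each quark field $\psi$ four partners $\chi_\mu$, where $\chi_\mu$ is a Dirac field which hops only in the direction $\mu$:
$$S_F=\bar\psi\Big[m+(1-w)\sum_\mu(H_\mu^{-1}-1)\Big]\psi+w\sum_\mu\Big[\bar\chi_\mu(1-H_\mu)\chi_\mu-\frac1s(\bar\psi-\bar\chi_\mu)(\psi-\chi_\mu)\Big].\tag{11}$$
The parameters lie in the open set
$$\tfrac12<w<1,\qquad0<s<\tfrac12 ,\tag{12}$$
so the action has the form (6). It is invariant under charge conjugation and under the hypercubic group, including reflections, which permutes the labels of the $\chi_\mu$. For degenerate flavours $U(N_f)$ is exact.

The operator acting on $\chi_\mu$ is $-(w/s)(1-s+sH_\mu)$. It is invertible in every gauge field, since $H_\mu$ is unitary and $s<1/2$. Its determinant is positive. Moreover ${\rm tr}\,H_\mu^n$ vanishes unless $L_\mu$ divides $n$, so the logarithm of this determinant depends on the gauge field only at order $[s/(1-s)]^{L_\mu}$ per lattice line. Integrating out the $\chi_\mu$ leaves $\bar\psi\mathcal D\psi$, with
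$$\mathcal D=m+\sum_\mu R(1-H_\mu),\qquad R(y)=\frac{w\,y}{1-sy}+\frac{(1-w)\,y}{1-y}.\tag{13}$$
This operator is exponentially local and $\gamma_5$-Hermitian.

The reason for the construction can now be seen. The continuum derivative is $a\gamma_\mu D_\mu=-\ln H_\mu$, and
$$-\ln(1-y)=\int_0^1\frac{y\,ds}{1-sy}.\tag{14}$$
The function $R$ is a quadrature formula for this integral, and positivity asks only that its weights be positive. Rational difference operators are familiar in numerical analysis [17]; it is their relation to positivity that matters here.

Substituting $y=1-e^{-a\gamma_\mu D_\mu}$ in eq.(13) gives
$$\mathcal D=m+\gamma\cdot D+a\,\epsilon_1D^2+a^2\epsilon_2\sum_\mu\gamma_\mu D_\mu^3+O(a^3),\tag{15}$$
$$\epsilon_1=\tfrac12-w(1-s),\qquad\epsilon_2=\tfrac16-ws(1-s).\tag{16}$$
Both coefficients vanish at
$$w=\tfrac34,\qquad s=\tfrac13 ,\tag{17}$$
where the first correction is $(a^3/36)\sum_\mu D_\mu^4$. Near this point $\epsilon_1$ and $\epsilon_2$ can be chosen independently, since $s=(\frac16-\epsilon_2)/(\frac12-\epsilon_1)$ and $w=(\frac12-\epsilon_1)/(1-s)$.

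Eq.(15) holds off shell and for any quark mass. At the point (17), the local currents $\bar\psi\Gamma\psi$ therefore need no corrections at tree level through $O(a^2)$. The energy of a free heavy quark at rest is $m_Q[1+(m_Qa)^3/36+\dots]$.

To exclude doublers, use $H_\mu+H_\mu^{-1}=2-X_\mu$ and $H_\mu^{-1}-H_\mu=2\gamma_\mu\nabla_\mu$ to write
$$R(1-H_\mu)=\gamma_\mu\nabla_\mu\left[1-w+\frac{w}{1-s(1-s)X_\mu}\right]+X_\mu\left[\frac{w(\frac12-s)}{1-s(1-s)X_\mu}-\frac{1-w}2\right].\tag{18}$$
Since $0\le X_\mu\le4$, the first bracket is positive. The free operator can thus be singular only when every $\sin p_\mu$ vanishes. Each component $p_\mu=\pi$ then contributes $2w/(1-2s)-2(1-w)$, which is positive throughout the region (12). For $m\ge0$ the only zero is at $p=0$, $m=0$.

At the point (17) the Hermitian part of eq.(18) is $X_\mu^2/(36-8X_\mu)\ge0$. For $m>0$ all eigenvalues of $\mathcal D$ then have positive real parts. They are real or occur in conjugate pairs, so $\det\mathcal D>0$ in every gauge field.

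## 4 The Gluon Action

For the gluons I take
$$S_G=\frac2{g_0^2}\sum_{x,\,\mu<\nu}{\rm Re\,tr}\left[\frac1{1-\lambda}\big(1-Q_{\mu\nu}(x)\big)+\frac{16}\lambda\big(1-G_{\mu\nu}(x)\big)\right],\qquad0<\lambda<1.\tag{19}$$
This too has the form (6). It is invariant under charge conjugation. It is also invariant under the hypercubic group, with $G_{\mu\nu}$ replaced by its inverse when the orientation of its plane is reversed.

The action is non-negative, and vanishes only if all the $G$'s and all the ordinary plaquettes equal 1. The $G$'s are therefore heavy. Eliminating them at quadratic order multiplies Wilson's action in the $\mu\nu$ plane by
$$\left[1-\lambda+\lambda\cos^2(p_\mu/2)\cos^2(p_\nu/2)\right]^{-1}.\tag{20}$$
This factor lies between 1 and $1/(1-\lambda)$, so there are no additional massless modes.

For the full non-Abelian theory, let the links be the parallel transporters of a smooth field. The tree-level action is the minimum of eq.(19) over $G$ near 1. Fix a plane, and write $F=F_{\mu\nu}$, $\Delta=D_\mu^2+D_\nu^2$ and $\|Y\|^2=-{\rm tr}\,Y^2$. For anti-Hermitian $Y$ we have $2\,{\rm Re\,tr}(1-e^Y)=\|Y\|^2+O(Y^4)$. Consider the trial field
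$$G(x)=\exp\left(-\tfrac14\lambda a^2F(x)\right).\tag{21}$$

Choose the radial gauge about the centre of a plaquette. In this gauge $[A_\mu,A_\nu]=0$ within the plane. The line integrals of $A$ along the four links therefore add up to the flux, which is $a^2F+a^4\Delta F/24+O(a^6)$, with $F$ now evaluated at the centre. The exponents at the four corners add up to $-\lambda(a^2F+a^4\Delta F/8)+O(a^6)$.

To leading order each of the eight exponents in eq.(4) is a multiple of the same matrix $a^2F$. All commutator terms are consequently of the form $a^5[F,Y]+O(a^6)$, for some $Y$. Thus
$$\ln Q=a^2(1-\lambda)F+a^4\left(\frac1{24}-\frac\lambda8\right)\Delta F+a^5[F,Y]+O(a^6).\tag{22}$$
The commutator does not contribute to $\|\ln Q\|^2$ below $O(a^8)$, because ${\rm tr}\,F[F,Y]=0$.

It remains to check that eq.(21) is close enough to the minimum. At $O(a^2)$, the derivative of $g_0^2S_G$ with respect to $G(x)$ is proportional to
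$$\frac4{1-\lambda}\,(1-\lambda)F-\frac{16}\lambda\,\frac\lambda4F=0 .$$
The $O(a^3)$ terms cancel among the four plaquettes which meet at $x$, so the derivative is $O(a^4)$. The Hessian in $G$ is bounded below by a positive constant. The true minimum therefore differs from eq.(21) by $O(a^4)$, and its action differs by $O(a^8)$ per site.

Inserting eqs.(21) and (22) in eq.(19), and integrating by parts, we find
$$S_G=\frac1{g_0^2}\int d^4x\sum_{\mu<\nu}\Big[\|F_{\mu\nu}\|^2+a^2\epsilon_3\big(\|D_\mu F_{\mu\nu}\|^2+\|D_\nu F_{\mu\nu}\|^2\big)\Big]+O(a^4),\tag{23}$$
$$\epsilon_3=\frac\lambda4-\frac1{12}.\tag{24}$$
The limit $\lambda\to0$ reproduces the known coefficient for Wilson's action. At $\lambda=1/3$, where the two weights in eq.(19) are $3/2$ and $48$, the entire $O(a^2)$ term vanishes.

## 5 Improvement Beyond Tree Level

The auxiliary fields are heavy and the symmetries are those of Wilson's action, so the effective theory contains the usual operators. For massless quarks a complete on-shell basis through dimension six consists of the following [2, 5, 18]:

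- the Pauli term;
- $\sum_\mu\bar\psi\gamma_\mu D_\mu^3\psi$;
- the gluonic operator multiplying $\epsilon_3$ in eq.(23);
- ${\rm tr}\,D_\mu F_{\nu\rho}D_\mu F_{\nu\rho}$;
- ten four-quark operators $g_0^2(\bar\psi\Gamma_i\psi)^2$, where the $\Gamma_i$ are Dirac and colour matrices whose indices are contracted between the two factors.

Two changes of basis are convenient. Since $(\gamma\cdot D)^2=D^2+\frac12\gamma_\mu\gamma_\nu F_{\mu\nu}$, the Pauli term can be replaced by $\bar\psi D^2\psi$. By the Bianchi identity and an integration by parts, the fourth operator is a combination of ${\rm tr}\,F_{\mu\nu}F_{\nu\rho}F_{\rho\mu}$ and ${\rm tr}\,D_\mu F_{\mu\rho}D_\nu F_{\nu\rho}$. The equations of motion turn the latter into a four-quark operator, so we may use the former.

The first three operators are now controlled by $\epsilon_1$, $\epsilon_2$ and $\epsilon_3$. All the others can be put on a single site. With $\Phi_{\mu\nu}=(G_{\mu\nu}-G_{\mu\nu}^\dagger)/2$ and $\Phi_{\mu\mu}=0$, the complete action is
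$$S_{II}=S_G+S_F+\sum_x\Big[-\frac{64\,\epsilon_4}{\lambda^3g_0^2}\sum_{\mu,\nu,\rho}{\rm tr}\,\Phi_{\mu\nu}\Phi_{\nu\rho}\Phi_{\rho\mu}+g_0^2\sum_{i=1}^{10}\eta_i(\bar\psi\Gamma_i\psi)^2\Big].\tag{25}$$
The cubic term is real and invariant under reflections, and each bilinear $\bar\psi\Gamma_i\psi$ at most changes sign under $\Theta$. Eq.(7) therefore holds for all real $\epsilon_4$ and $\eta_i$.

By eq.(21), the cubic term contributes $(a^2\epsilon_4/g_0^2)\,{\rm tr}\,F_{\mu\nu}F_{\nu\rho}F_{\rho\mu}$ to the classical Lagrangian. It shifts $G$ by $O(a^4)$, which changes the Lagrangian only at $O(a^4)$. For small $\epsilon_4$ it is dominated by the second term of eq.(19), so the classical vacuum is unchanged.

Collect the fourteen parameters into a vector $e=(\epsilon_1,\dots,\epsilon_4,\eta_1,\dots,\eta_{10})$. My main result is the following.

*The action $S_{II}$ is exactly link positive for all $g_0$ and $m$, and for all $e$ in a neighbourhood of zero. At tree level, its coefficients for the fourteen on-shell operators of dimension five and six are precisely the components of $e$.*

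The usual recursion [5] now applies. Write $e=\sum_{l\ge1}g_0^{2l}e^{(l)}$. At $l$ loops, the vector of coefficients in the effective action is $e^{(l)}$ plus terms which involve only the $e^{(k)}$ with $k<l$. It can therefore be made to vanish by the choice of $e^{(l)}$. When the series is truncated at any order and $g_0$ is small, the parameters remain in the region where positivity is exact.

The additional operators for massive quarks are powers of the masses multiplying $\bar\psi\psi$, ${\rm tr}\,F^2$ or the Pauli term [18]. They are absorbed by allowing $m$, $g_0^2$ and $\epsilon_1$ to depend on the quark masses, with separate values of $m$ and $\epsilon_1$ for each flavour.

With all the parameters tuned, the errors start at $O(a^3)$. A more modest course is to keep the tree-level values for all but $\epsilon_1$, and to fix this from the axial Ward identity, as is done for $c_{SW}$ [11]. The errors are then $O(\alpha_sa^2)$.

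## 6 A Positive Transfer Matrix

If $O(a)$ improvement is sufficient, site positivity can be retained as well. Take Wilson's plaquette action $S_{\rm plaq}$, and two fields for each flavour:
$$S_I=S_{\rm plaq}+\bar\phi_1(\gamma\cdot\nabla+W)\phi_1+\bar\phi_2(\gamma\cdot\nabla-W)\phi_2+m\,\bar\psi\psi-\bar\chi\chi ,\tag{26}$$
$$\psi=\phi_1\cos\alpha+\phi_2\sin\alpha,\qquad\chi=\phi_1\sin\alpha-\phi_2\cos\alpha .$$
After a chiral rotation, this has the structure of the non-degenerate twisted-mass doublet of Frezzotti and Rossi [19]. The difference is that one member of the doublet is kept at the cutoff. Each physical flavour has its own partner, so parity and $U(N_f)$ are unbroken.

*For $|m|<1$ and $0<\alpha<\pi/2$, the action $S_I$ is both link and site positive, and has no doublers.*

Link positivity is the result of section 2, with the $G$'s frozen at 1. For site positivity I adapt the argument of refs.[7, 14]. Put $\phi_2=\gamma_5\phi_2'$ and $\bar\phi_2=-\bar\phi_2'\gamma_5$, a substitution which commutes with $\Theta$. Both components of $\Psi=(\phi_1,\phi_2')$ then hop with $1-H_\mu$.

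Now reflect in the slice $x_0=0$. The quark action within this slice is $\bar\Psi(B+E)\Psi$, where
$$B=\tfrac12\sum_{k=1}^3X_k+{\rm diag}\left((1+m)\cos^2\alpha,\;2\cos^2\alpha+(1-m)\sin^2\alpha\right).\tag{27}$$
The matrix $B$ is positive and commutes with $\gamma_0$, so $B=\beta^\dagger\beta$ with $\beta$ independent of spin. The matrix $E$ contains the spatial derivatives and the mixing term, which is proportional to $\bar\phi_1\gamma_5\phi_2'-\bar\phi_2'\gamma_5\phi_1$. It is anti-Hermitian and anticommutes with $\gamma_0$.

Assign $\xi=P_0^+\Psi$ and $\zeta=\bar\Psi P_0^-$ to the positive side; these are the only components which couple to $x_0=1$. The others are $\bar\Psi P_0^+=\Theta\xi$ and $P_0^-\Psi=-\Theta\zeta$. Summing over components,
$$\bar\Psi E\Psi=\zeta E\xi+\Theta(\zeta E\xi),\qquad-\bar\Psi B\Psi=\sum(\beta\xi)\,\Theta(\beta\xi)+\sum(\zeta\beta^\dagger)\,\Theta(\zeta\beta^\dagger).\tag{28}$$
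The slice $x_0=L_0/2$ is treated in the same way, with $P_0^\pm$ interchanged and the sign supplied by antiperiodicity. The links lying in these two slices carry a positive weight, and when they are held fixed the rest of the action has the form (8). The integral of $Y\Theta Y$ is again a squared modulus, up to a sign which is independent of $Y$ and cancels against $Z$. This proves site positivity.

Let $r=\cos2\alpha$. In the basis $(\psi,\chi)$ the Dirac operator is $\gamma\cdot\nabla+\mathcal M$, with
$$\mathcal M=\begin{pmatrix}m+rW&\sqrt{1-r^2}\,W\\ \sqrt{1-r^2}\,W&-1-rW\end{pmatrix}.\tag{29}$$
The free operator is singular only if every $\sin p_\mu$ vanishes and $W^2+r(1+m)W+m=0$. At the fifteen non-zero corners of the Brillouin zone $W\ge2$, and the left-hand side exceeds $2-m>0$. There are therefore no doublers.

For $r>-1/8$ the field $\chi$ can be integrated out in any gauge field, leaving
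$$m+\gamma\cdot\nabla+rW+(1-r^2)\,W(1+rW-\gamma\cdot\nabla)^{-1}W=m+\gamma\cdot D-\tfrac12\,a\,r\,D^2+O(a^2).\tag{30}$$
Thus $r$ controls the only on-shell operator of dimension five, and takes over the role of $1-c_{SW}$. The recursion of section 5 removes the $O(a)$ errors with $r=O(g_0^2)$. At $r=0$ the doublers are lifted by a fourth-order term, as in ref.[20].

## 7 Decay Constants of Heavy Mesons

I now return to the isolation of the ground state. Let $J$ be a gauge-invariant operator of finite extent in time, such as an improved axial current at zero momentum. Let $J_j$ be its translate which begins on the slice $j\ge1$. The correlation function
$$C(j+k-1)=\langle J_j\,\Theta J_k\rangle\tag{31}$$
is a positive semi-definite matrix in $j$ and $k$, by eq.(7).

I assume, as usual, that the limit $L_0\to\infty$ exists and that $C(t)$ is bounded. Hamburger's moment theorem then gives
$$C(t)=\int_{-1}^1z^{t-1}\,d\rho(z),\qquad d\rho\ge0,\qquad t=1,2,\dots\tag{32}$$
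For $S_I$, site positivity makes the matrix $C(j+k)$ positive semi-definite too, and $\rho$ is supported in $[0,1]$.

A pseudoscalar ground state of mass $M_P$ contributes a weight $\rho_0$ at $z_0=e^{-M_P}$. For the renormalised current $A_0$ on a single slice, summed over space and divided by the square root of the volume, $\rho_0=\frac12f_P^2M_Pz_0$. An operator extending symmetrically over $2\ell+1$ slices gives a further factor $z_0^{2\ell}$.

Suppose that the rest of the spectrum lies at or below $z_1$, where $0<z_1<z_0$. Then, for every real polynomial $q(z)=\sum_{i=0}^nq_iz^i$ with $q(z_0)=1$,
$$\sum_{i,j}q_iq_j\,\frac{C(i+j+2)-z_1C(i+j+1)}{z_0-z_1}\;\le\;\rho_0\;\le\;\sum_{i,j}q_iq_j\,C(i+j+1).\tag{33}$$
Indeed, the right-hand side is $\int q^2d\rho$, to which the other states contribute positively. The left-hand side is $\int q^2(z-z_1)\,d\rho/(z_0-z_1)$, to which they contribute negatively.

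If $q$ is the Chebyshev polynomial for the interval $[-1,z_1]$, normalised at $z_0$, the two sides differ by at most
$$\frac{2\,C(1)}{(z_0-z_1)\cosh^2(n\tau)},\qquad\cosh\tau=\frac{2z_0+1-z_1}{1+z_1}>1.\tag{34}$$
Given $M_P$ and a lower bound on the gap, $f_P$ is thus confined to an interval which shrinks exponentially with the number of time slices used.

These inequalities are of the classical Chebyshev-Markov type. They belong to the family developed for lattice data in refs.[12, 13], where statistical errors are also treated. What is new is that they now hold exactly, starting from the shortest separation, in a theory improved through $O(a^2)$.

They apply also to $f_B^{\rm stat}$. The unsmeared static action [21] is the $P_0^+$ part of $1-H_0$, together with a mass term, so it is covered by the proofs above for reflections in time.

## 8 Some Other Properties and Limitations

I collect here two extensions, and the points which remain open.

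a) Higher Orders for Quarks: Apply the Gauss-Radau rule to eq.(14). It has $n$ nodes $s_j\in(0,1)$ with weights $w_j>0$, and a node at 1 with weight $w_*>0$. It is exact for polynomials of degree $2n$. With one field $\chi_{\mu j}$ for each interior node, the analogue of eq.(11) is link positive and gives $\mathcal D=m+\gamma\cdot D+O(a^{2n+1})$. The Hermitian part for each direction is
$$h(X)=\sum_j\frac{w_j(\frac12-s_j)X}{1-s_j(1-s_j)X}-\frac{w_*X}2=(-1)^{n+1}\frac{w_*}2X^{n+1}\prod_j\frac{s_j(1-s_j)}{1-s_j(1-s_j)X}.\tag{35}$$
To obtain the second form, note that the coefficient of $X^{k+1}$ is the quadrature of $(\frac12-s)s^k(1-s)^k$, which vanishes for $k<n$. Clearing denominators leaves a polynomial of degree $n+1$, and only its leading term can survive.

No node equals $1/2$, since the second form would then have a pole at $X=4$ which the first does not. The auxiliary fields are therefore heavy. For odd $n$, $h(X)>0$ on $0<X\le4$, so there are no doublers. Classical improvement of the quark action to any order is thus compatible with positivity.

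b) A Positive Clover Term: Adding a real multiple of $\sum_{\mu,\nu}\bar\psi\gamma_\mu\gamma_\nu\Phi_{\mu\nu}\psi$ to $\mathcal V$ preserves eq.(7). By eq.(21) it produces a Pauli term of any desired size, together with operators of dimension six. This could be used if the value of $\epsilon_1$ required on a coarse lattice lay outside the region (12).

c) Negative Eigenvalues: The transfer matrix of $S_{II}$ is self-adjoint and its square is positive, but it has negative eigenvalues at the cutoff scale. At the point (17),
$$R(1-H)=\frac{(1-H)(1+5H)}{2H(2+H)},$$
so a free massless quark at rest has a partner at $z=-1/5$. Such states have positive norm, and are included in eqs.(32) and (33). I do not know whether $O(a^2)$ improvement of QCD is compatible with both kinds of positivity at once.

d) Simulations: With $\eta_i=0$ the weight is real, and it is non-negative for pairs of degenerate flavours. The four-quark terms may introduce a sign problem. The bare mass is additively renormalised, so the positivity of $\det\mathcal D$ for $m>0$ need not extend to light quarks. Links smeared in time are not covered by section 2. The cost of the auxiliary fields and the size of the one-loop coefficients have still to be determined.

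## 9 Conclusions

I have shown that reflection positivity need not be given up in order to improve lattice QCD. The action (25), with $w=3/4$, $s=1/3$, $\lambda=1/3$ and $\epsilon_4=\eta_i=0$, is exactly link positive. Its classical errors are $O(a^3)$ for the quarks and $O(a^4)$ for the gluons, and it has the parameters needed to cancel all $O(a)$ and $O(a^2)$ effects of loops. The action (26) achieves $O(a)$ improvement with a positive transfer matrix and with exact parity and flavour symmetry. With these actions, a calculation of $f_B$ or $f_D$ can use Symanzik improvement and exact bounds on excited-state contamination at the same time.

## References

[1] C.T.Sachrajda, *Lattice Phenomenology*, arXiv preprint (December 1993)

[2] B.Sheikholeslami and R.Wohlert, Nucl. Phys. B259 (1985) 572

[3] Flavour Lattice Averaging Group, Y.Aoki et al., arXiv:2411.04268

[4] K.Symanzik, Nucl. Phys. B226 (1983) 187 and 205

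[5] M.Lüscher and P.Weisz, Comm. Math. Phys. 97 (1985) 59

[6] K.Osterwalder and E.Seiler, Ann. Phys. 110 (1978) 440

[7] M.Lüscher, Comm. Math. Phys. 54 (1977) 283; P.Menotti and A.Pelissetto, Comm. Math. Phys. 113 (1987) 369

[8] M.Lüscher and P.Weisz, Nucl. Phys. B240 (1984) 349; S.Necco, hep-lat/0208052

[9] M.Alford, T.R.Klassen and G.P.Lepage, hep-lat/9611010; Y.-G.Cho et al., arXiv:1504.01630

[10] J.Baeza-Ballesteros, A.Risch, M.Roost, S.Schaefer and R.Sommer, arXiv:2611.25241

[11] M.Lüscher, S.Sint, R.Sommer, P.Weisz and U.Wolff, Nucl. Phys. B491 (1997) 323

[12] S.Lawrence, arXiv:2502.01880

[13] R.Abbott, S.Fields, W.I.Jay, P.Oare and M.Saccardi, arXiv:2605.20509

[14] R.Frezzotti, S.Sint and P.Weisz, hep-lat/0104014

[15] R.Frezzotti and G.C.Rossi, hep-lat/0306014

[16] A.X.El-Khadra, A.S.Kronfeld and P.B.Mackenzie, Phys. Rev. D55 (1997) 3933

[17] S.K.Lele, J. Comput. Phys. 103 (1992) 16

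[18] N.Husung, arXiv:2206.03536, section 2

[19] R.Frezzotti and G.C.Rossi, hep-lat/0311008

[20] H.W.Hamber and C.M.Wu, Phys. Lett. B133 (1983) 351; T.Eguchi and N.Kawamoto, Nucl. Phys. B237 (1984) 609

[21] E.Eichten and B.Hill, Phys. Lett. B234 (1990) 511
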